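\documentclass[12pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\title{A gradient estimate for free boundary graphs and the Bernoulli problems for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an interior gradient estimate for monotone solutions of the Bernoulli problem for $(-\Delta)^{\alpha/2}$, for every $\alpha\in(0,2)$ and in every dimension. A free boundary which is the graph of a locally bounded function has no singular points, and its slope is bounded by a power of its height. The solution is not assumed to minimize an energy. It follows that all entire free boundary graphs are regular, and that those with a one-sided linear bound are hyperplanes. The same method gives classical solutions of the exterior Bernoulli problem for sets starshaped with respect to a point, and of the interior Bernoulli problem in unconditional domains.
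\end{abstract}

\section{Introduction}

In the classical Bernoulli problem one looks for a ring-shaped domain, with one boundary component given, whose capacitary potential has a gradient of prescribed constant length on the other component. Its variational theory goes back to \cite{AC}. The fractional version was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS}. Free boundaries of its minimizers in $\R^d$ are regular outside a set of dimension at most $d-3$, see \cite{DS1,EKPSS}. To obtain classical solutions in all dimensions, one has to exclude this set by using the geometry of the data.

Jarohs, Kulczycki and Salani \cite{JKS} did this for the exterior problem for the half Laplacian, when the given set is starshaped with respect to a ball (see also \cite{JKS2}). In that case the solution is monotone in an open cone of directions, so the free boundary is Lipschitz from the start and \cite{DS1} applies. We show here that \emph{one} direction of monotonicity is enough, for all fractional orders.

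The model for such a result is the gradient estimate of Bombieri, De Giorgi and Miranda for minimal graphs \cite{BDM}. Cabr\'e and Cozzi \cite{CC} proved it for nonlocal minimal graphs, see also \cite{X}. De Silva and Jerison \cite{DJ} proved it for the classical Bernoulli problem, under a quantitative topological assumption which holds for minimizers. For the half Laplacian, Engelstein, Fern\'andez-Real and Yu \cite{EFY} showed that entire solutions with a continuous graph as free boundary are minimizers. They also showed that such solutions are flat if there are no singular minimizing cones in dimension $d-1$. We know of no gradient estimate in the literature for the fractional Bernoulli problem.

Throughout, $d\ge2$, $\alpha\in(0,2)$ and $s=\alpha/2$. We put $J(z)=|z|^{-d-\alpha}$ and
$$
Lu(x)=\text{p.v.}\int_{\R^d}(u(y)-u(x))J(y-x)\,dy,\qquad \|u\|=\int_{\R^d}\frac{|u(y)|}{(1+|y|)^{d+\alpha}}\,dy .
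$$
Thus $L$ is a negative multiple of $(-\Delta)^{\alpha/2}$. Solutions of $Lu=0$ in an open set are smooth there and are called $\alpha$-harmonic. For $\alpha=1$ the following two problems are those of \cite{JKS}.

\begin{problem}[The exterior Bernoulli problem]\label{ebp}
Let $K\subset\R^d$ be bounded and open and let $\lambda>0$. Find $u\in C(\R^d;[0,1])$ with $u=1$ on $\overline K$, such that $\{u>0\}$ is bounded and of class $C^1$, $Lu=0$ in $\{u>0\}\setminus\overline K$, and
\begin{equation}\label{fbc}
\lim_{t\to0^+}t^{-s}u(\theta+t\nu(\theta))=\lambda
\end{equation}
for all $\theta\in\partial\{u>0\}$. Here $\nu$ is the unit normal pointing into $\{u>0\}$.
\end{problem}

\begin{problem}[The interior Bernoulli problem]\label{ibp}
Let $D\subset\R^d$ be bounded and open and let $\lambda>0$. Find $u\in C(\R^d;[0,1])$ with $u=0$ outside $D$, such that $\{u=1\}$ is nonempty and of class $C^1$, $Lu=0$ in $D\setminus\{u=1\}$, and the function $1-u$ satisfies \eqref{fbc} at all points of $\partial\{u=1\}$.
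\end{problem}

We work with viscosity solutions, as in \cite{RW2}.

\begin{defn}\label{def}
Let $G\subset\R^d$ be open. Let $u:\R^d\to[0,\infty)$ with $\|u\|<\infty$ be continuous in $G$ and $\alpha$-harmonic in $G\cap\{u>0\}$, and put $F(u)=G\cap\partial\{u>0\}$. We call $u$ a \emph{solution in $G$ with constant $\lambda$} if, whenever $\theta\in F(u)$ and $\varphi$ is smooth near $\theta$ with $\varphi(\theta)=0$ and $\nabla\varphi(\theta)\neq0$, the following hold:
\begin{enumerate}[(i)]
\item if $u\ge\varphi_+^s$ near $\theta$, then $|\nabla\varphi(\theta)|^s\le\lambda$;
\item if $u\le\varphi_+^s$ near $\theta$, then $|\nabla\varphi(\theta)|^s\ge\lambda$.
\end{enumerate}
A solution is \emph{nondegenerate} if for each compact $A\subset F(u)$ there are $c,r_0>0$ such that $\sup_{B_r(\theta)}u\ge cr^s$ for $\theta\in A$ and $r\le r_0$.
\end{defn}

\begin{rem}
Rigid motions and the rescalings $u_{\theta,r}(x)=r^{-s}u(\theta+rx)$ preserve solutions and their constants. Dividing by $\lambda$ reduces the constant to $1$.
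\end{rem}

We write $x=(x',x_d)$, and $B'_r$ is the ball of radius $r$ about $0$ in $\R^{d-1}$. Our main result is the following.

\begin{thm}\label{main}
Let $u$ be a solution in $B'_r\times\R$ which is nondecreasing in $x_d$ on $\R^d$. Assume that, in $B'_r\times\R$, we have $\{u>0\}=\{x_d>g(x')\}$ for a locally bounded function $g:B_r'\to\R$. Then $g\in C^{1,\gamma}_{loc}(B'_r)$, condition \eqref{fbc} holds at every point of $F(u)$, and
\begin{equation}\label{gradient}
|\nabla g(0)|\le C\Big(1+\frac Mr\Big)^{d+\alpha},\qquad M=\min\Big\{\sup_{B'_r}g-g(0),\ g(0)-\inf_{B'_r}g\Big\}.
\end{equation}
The constants $C$ and $\gamma>0$ depend only on $d$ and $\alpha$.
\end{thm}

No bound on $u$ enters \eqref{gradient}. Neither minimality, nor nondegeneracy, nor continuity of $g$ is assumed. For entire solutions the monotonicity assumption can be dropped as well.

\begin{thm}\label{entire}
Let $u$ be a solution in $\R^d$ with $\{u>0\}=\{x_d>g(x')\}$, where $g:\R^{d-1}\to\R$ is locally bounded.
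\begin{enumerate}[(i)]
\item The conclusions of Theorem \ref{main} hold for every $r>0$.
\item If $g(x')\ge-C(1+|x'|)$ for all $x'$, or $g(x')\le C(1+|x'|)$ for all $x'$, then $u(x)=\lambda(x\cdot\nu-a)_+^s$ for a unit vector $\nu$ and some $a\in\R$.
\end{enumerate}
\end{thm}

Part (ii) corresponds to the Liouville theorems of \cite{BDM} for minimal graphs and of \cite{CFL} for nonlocal minimal graphs.

We next turn to Problems \ref{ebp} and \ref{ibp}. Let $[u]^2=\iint(u(x)-u(y))^2J(x-y)\,dx\,dy$, and for $u\in H^s(\R^d)$ put
$$
e_\lambda(u)=[u]^2+\kappa\lambda^2|\{u>0\}|,\qquad i_{\lambda,D}(u)=[u]^2+\kappa\lambda^2|\{u<1\}\cap D|,
$$
where $\kappa=\kappa(d,\alpha)$ is the normalizing constant from (R2) below.

\begin{thm}\label{exterior}
Let $K$ be a bounded Lipschitz domain, starshaped with respect to $0\in K$, and let $\lambda>0$. Then $e_\lambda$ has exactly one minimizer subject to $u=1$ on $K$. It solves Problem \ref{ebp}, and $\{u>0\}$ is starshaped and of class $C^{1,\gamma}$.
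\end{thm}

We call $D$ \emph{unconditional} if, with each point $x$, it contains the box $\prod_i[-|x_i|,|x_i|]$. Such a set need not be convex.

\begin{thm}\label{interior}
Let $D$ be a bounded unconditional Lipschitz domain. Suppose that $i_{\lambda,D}$ has a nonzero minimizer subject to $u=0$ outside $D$. Then it has a minimizer which solves Problem \ref{ibp} and for which $\{u=1\}$ is unconditional and of class $C^{1,\gamma}$.
\end{thm}

The hypothesis of Theorem \ref{interior} holds for all large $\lambda$. For $\alpha=1$ it holds exactly when $\lambda$ is at least the Bernoulli constant $\Lambda(D)$ of \cite{JKS}. In that paper the regularity of $\{u=1\}$ was left as an assumption.

Besides classical potential theory \cite{L}, we use the following known results.
\begin{enumerate}[(R1)]
\item (Flatness, \cite[Theorem 1.5]{RW2}.) There are $\eps_0,\delta_0,\gamma>0$, depending only on $d$ and $\alpha$, with this property. Let $u$ be a nondegenerate solution in $B_2$ with constant $1$, and let $0\in F(u)$. If $(x_d-\eps_0)_+^s\le u\le(x_d+\eps_0)_+^s$ in $B_1$ and $\|u-(x_d)_+^s\|\le\delta_0$, then $\{u>0\}$ is of class $C^{1,\gamma}$ near $0$.
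\item (Minimizers, \cite{CRS,RW1,RW2}.) There is $\kappa=\kappa(d,\alpha)>0$ with this property. Let $f\ge0$ be a \emph{local minimizer in $G$}: for each ball $B\Subset G$ it minimizes $[f]^2+\kappa\lambda^2|\{f>0\}\cap B|$ among functions with the same values outside $B$. Then $f$ is a solution in $G$ with constant $\lambda$, and $\sup_{B_r(\theta)}f\ge c(d,\alpha)\lambda r^s$ whenever $\theta\in F(f)$ and $B_{2r}(\theta)\Subset G$.
\item (\cite{BB,BKK}.) A continuous nonnegative function which is $\alpha$-harmonic in $\{x_d>0\}$ and vanishes elsewhere is a multiple of $(x_d)_+^s$.
\end{enumerate}

The proof uses Caffarelli's sup-convolutions over balls of variable radius \cite{C}, as does \cite{DJ}. It also uses the principle, familiar from \cite{S}, that at a touching point a nonlocal operator controls an integral of the difference of the two functions. We combine these ideas by choosing a deformation which is exactly conformal at the touching point, and moving its error onto the kernel. The error then depends only on the H\"older norm of the solution, and not on the shape of the free boundary. Touching on the free boundary is excluded by a compactness argument.

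Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $d$ and $\alpha$ and may change from line to line. Section 2 contains growth and compactness results, and Section 3 contains the sliding argument. Theorems \ref{main} and \ref{entire} are proved in Section 4. Sections 5 and 6 treat the exterior and the interior problem. The Appendix proves a lemma on changes of variables.

We close with what is not proved here. Our constants are not uniform as $\alpha\to2$, and we do not know whether the exponent in \eqref{gradient} is optimal. We also leave open whether convex data give convex free sets in Problems \ref{ebp} and \ref{ibp}.

\section{Growth and compactness of solutions}

In Sections 2--4 we take $\lambda=1$. If $u$ is $\alpha$-harmonic in $B=B_r(p)$ and continuous near $\overline B$, then
\begin{equation}\label{poisson}
u(x)=C_0(r^2-|x-p|^2)^s\int_{B^c}\frac{u(y)\,dy}{(|y-p|^2-r^2)^s|y-x|^d},\qquad x\in B,
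\end{equation}
with $C_0=C_0(d,\alpha)$. For $u\ge0$ this gives
\begin{equation}\label{center}
u(p)\ge C_0r^{\alpha}\int_{|z|>r}u(p+z)J(z)\,dz,\qquad|\nabla u(p)|\le\frac dr\,u(p).
\end{equation}
For $\theta\in\partial B$ put
$$
\calD_{B,\theta}(u)=C_0(2r)^s\int_{B^c}\frac{u(y)\,dy}{(|y-p|^2-r^2)^s|y-\theta|^d}.
$$
We also need the barrier
$$
\Phi_R(x)=\Big(\frac R{|x|}\Big)^d\Big(\frac{|x|^2-R^2}{2R}\Big)_+^s .
$$
Since $L(1-|x|^2)_+^s$ is a negative constant in $B_1$, the Kelvin transform gives $L\Phi_1=-c|x|^{-d-\alpha}$ for $|x|>1$. Moreover, $\Phi_R(x)=R^s\Phi_1(x/R)\le(|x|-R)_+^s$.

\begin{lemma}\label{balls}
Let $u$ be a solution in $G$, $B=B_r(p)$ and $\theta\in\partial B\cap F(u)$.
\begin{enumerate}[(i)]
\item If $B\Subset G$ and $u>0$ in $B$, then $\calD_{B,\theta}(u)\le1$ and $u(p)\le Cr^s$.
\item If $B_{3r}(p)\Subset G$ and $u=0$ in $B$, then
$$
r^{-s}\sup_{B_{3r}(p)}u+r^s\int_{|z|>3r}u(p+z)J(z)\,dz\ge c .
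$$
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $p=0$ and $r=1$.

(i) Let $0<b<\calD_{B,\theta}(u)$. By \eqref{poisson} and Fatou's lemma, $u\ge b((1-|x|^2)/2)_+^s$ near $\theta$. Hence $b\le1$. Since $|y-\theta|\le2|y|$ on $B^c$, we also have $u(0)\le C\calD_{B,\theta}(u)$.

(ii) Let $A$ be a large constant multiple of the left-hand side, and let $w=A\Phi_1-u1_{B_3}$. Then $w\ge0$ outside $\{1<|x|<2\}$. At a negative minimum $x_0$ of $w$ we would have $u(x_0)>0$, and so
$$
0\le Lw(x_0)=AL\Phi_1(x_0)+\int_{B_3^c}u(y)J(y-x_0)\,dy<0 .
$$
Thus $u\le A\Phi_1$ near $\theta$, which gives $A\ge1$.
\end{proof}

\begin{lemma}\label{holder}
If $u$ is a solution in $B_{2R}(\theta)$ and $u(\theta)=0$, then $[u]_{C^s(B_R(\theta))}\le C$.
\end{lemma}
\begin{proof}
Let $p\in B_R(\theta)$ with $u(p)>0$, and let $r=\dist(p,\{u=0\})<R$. By Lemma \ref{balls}(i) and \eqref{center}, $|\nabla u^{1/s}(p)|\le Cu(p)^{1/s}/r\le C$. So $u^{1/s}$ is $C$-Lipschitz in $B_R(\theta)$.
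\end{proof}

For $c_0\in(0,1]$ let $\calG(c_0)$ be the set of solutions $u$ in $\R^d$ with $0\in F(u)$ such that $\sup_{B_r(\theta)}u\ge c_0r^s$ for all $\theta\in F(u)$ and $r>0$. From now on, convergence of functions means convergence both locally uniformly and in $\|\cdot\|$.

\begin{lemma}\label{compact}
Let $R_j\to\infty$, and let $u_j$ be solutions in $B_{2R_j}$ with $0\in F(u_j)$ and $\int_{|y|>R_j}u_jJ\to0$. Assume $\sup_{B_r(\theta)}u_j\ge c_0r^s$ for $\theta\in F(u_j)\cap B_{R_j}$ and $r\le R_j$. Then a subsequence converges to some $u\in\calG(c_0)$. Along it,
\begin{equation}\label{zero}
\text{$u_j=0$ for large $j$ on each compact subset of the interior of $\{u=0\}$.}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{holder}, $[u_j]_{C^s(B_{R_j})}\le C$. So a subsequence converges to a function $u\ge0$, which is $\alpha$-harmonic in $\{u>0\}$ by \eqref{poisson}. We have $u(0)=0$ and $\sup_{B_r}u\ge c_0r^s$, so $0\in F(u)$.

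If infinitely many $u_j$ are positive in a given ball, then $u>0$ in that ball by \eqref{center}. If $u=0$ in a ball, then by nondegeneracy $F(u_j)$ eventually misses each smaller concentric ball. These two facts give \eqref{zero}. The first also shows that each $\theta\in F(u)$ is a limit of points $\theta_j\in F(u_j)$. Hence the nondegeneracy bound passes to $u$.

It remains to check (i) and (ii) of Definition \ref{def}. Let $\varphi_+^s$ touch $u$ at $\theta$, and put $b=|\nabla\varphi(\theta)|^s$. Replace $u_j$ by a diagonal sequence of rescalings $(u_j)_{\theta_j,r}$ with $r\to0$, and rotate. The new sequence satisfies the same hypotheses. So we may assume that $u\ge b(x_d)_+^s$ on $\R^d$ in case (i), and $u\le b(x_d)_+^s$ on $\R^d$ in case (ii).

\emph{Case (i).} Let $B=B_1(e_d)$. Let $\tau_j$ be the largest $\tau\in[0,1]$ for which $\overline B+\tau e_d$ contains a zero of $u_j$, and let $\theta_j$ be such a zero. Then $\tau_j\to0$ and $\theta_j\to0$, and $u_j>0$ in $B+\tau_je_d$ for large $j$. Lemma \ref{balls}(i) and Fatou's lemma give $b\,\calD_{B,0}((x_d)_+^s)\le1$. Now apply \eqref{poisson} to $(x_d)_+^s$ at $x=te_d$ and let $t\to0$. Since $|y-te_d|^2\ge(1-t)|y|^2$ on $B^c$, we obtain $\calD_{B,0}((x_d)_+^s)\ge1$. Thus $b\le1$.

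\emph{Case (ii).} Suppose $b<b'<1$. The functions $\Psi_R=\Phi_R(\cdot+Re_d)$ converge to $(x_d)_+^s$ as $R\to\infty$. On $\overline{B_2}$ they satisfy $\Psi_R\ge(\frac R{R+2})^d(x_d+\frac{|x|^2}{2R})_+^s$. So we can fix $R$ such that $b'\Psi_R>u$ on $(\overline{B_2}\setminus B_1)\cap\{x_d\ge0\}$ and
\begin{equation}\label{tailpos}
\inf_{x\in B_1}\int_{B_2^c}(b'\Psi_R-u)(y)J(y-x)\,dy>0 .
\end{equation}
Let $\tau_j$ be the largest $\tau\in[0,1]$ for which the closure of $B_R(-(R+\tau)e_d)$ meets $\overline{\{u_j>0\}}$, and let $\theta_j$ be a common point. By \eqref{zero}, $\tau_j\to0$ and $\theta_j\to0$. For large $j$, the function $u_j$ vanishes on this ball and $\theta_j\in F(u_j)$.

Put $w=b'\Psi_R(\cdot+\tau_je_d)-u_j$. For large $j$ we have $w\ge0$ on $\overline{B_2}\setminus B_1$, by the choice of $R$ and \eqref{zero}. Suppose that the minimum of $w$ over $\overline{B_2}$ is negative and is attained at $x_0\in B_1$. Then $u_j(x_0)>0$, and so $Lw(x_0)<0$. But $Lw(x_0)\ge\int_{B_2^c}w(y)J(y-x_0)\,dy>0$ for large $j$, by \eqref{tailpos}. Hence $w\ge0$ near $\theta_j$, which contradicts $b'<1$.
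\end{proof}

In particular, $\calG(c_0)$ is compact. Moreover, if $u$ is a nondegenerate solution, $\theta\in F(u)$ and $r_j\to0$, then a subsequence of $u_{\theta,r_j}$ converges to an element of some $\calG(c_0)$. We call such a limit a \emph{blow-up} of $u$ at $\theta$.

\section{Sliding of ordered solutions}

We measure the gap between two functions by
$$
m(w)=\inf_{x\in B_{3/4}}\Big(2^{-d-\alpha}\int_{B_1}w(y)\,dy+\int_{B_1^c}w(y)J(y-x)\,dy\Big).
$$
If $w\ge0$ on $\R^d$, then $m(w)\ge c\|w\|$. If $w$ is smooth near $x_0\in B_{3/4}$, then the definition of $L$ shows that
\begin{equation}\label{touch}
w(x_0)=\min_{B_1}w\le0\quad\Longrightarrow\quad Lw(x_0)\ge m(w).
\end{equation}
Fix $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{2/3}$. Put $N(f)=[f]_{C^s(B_2)}+\|f\|$, so that $\sup_{B_2}|f|\le CN(f)$. If $f$ is smooth near $x\in B_1$, then
\begin{equation}\label{product}
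|L(\zeta f)-\zeta Lf|(x)=\Big|f(x)L\zeta(x)+\int(\zeta(y)-\zeta(x))(f(y)-f(x))J(y-x)\,dy\Big|\le CN(f),
\end{equation}
because $1+s>\alpha$.

\begin{lemma}\label{linear}
Let $f,g\ge0$ be continuous in $B_2$ and $\alpha$-harmonic at the points of $B_1$ where they are positive. Assume $N(f)\le N$, $\|g\|<\infty$, $f\le g$ in $B_1$, and $m(g-f)\ge\mu>0$. Then $(1+\delta\zeta)f\le g$ in $B_1$ for $0\le\delta\le c\mu/N$.
\end{lemma}
\begin{proof}
Otherwise $w=g-(1+\delta\zeta)f$ has a negative minimum over $\overline{B_1}$, at some $x_0\in B_{3/4}$. There $g(x_0)\ge f(x_0)>0$. By \eqref{touch} and \eqref{product},
$$
\mu-C\delta N\le m(w)\le Lw(x_0)\le C\delta N .
$$
This is false if $c$ is small.
\end{proof}

The next lemma takes the place of the free boundary condition at points where nothing is known about the free boundary.

\begin{lemma}\label{contact}
If $f,g\in\calG(c_0)$ and $kf\le g$ on $\R^d$, then $k\le1$.
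\end{lemma}
\begin{proof}
Let $k_*\ge1$ be the supremum of the admissible $k$ over all such pairs. It is finite by Lemma \ref{holder}, and by compactness it is attained by a pair $(f,g)$. If $g\not\equiv k_*f$, Lemma \ref{linear} gives $(1+\delta)k_*f\le g$ near $0$ for some $\delta>0$. Blowing up both functions at $0$ then contradicts the definition of $k_*$. So $g=k_*f$, and
$$
\mathcal H=\{f\in\calG(c_0):k_*f\in\calG(c_0)\}
$$
is nonempty. This set is compact, and it is invariant under rotations and under rescalings about free boundary points.

Take $f\in\mathcal H$ and a ball $B_r(p)\subset\{f>0\}$ which touches $F(f)$. By \eqref{poisson}, $f$ is bounded below by a positive multiple of $(r^2-|x-p|^2)_+^s$. Blowing up at the touching point and rotating, we see that
$$
b_*=\max\{b:\ b(x_d)_+^s\le f\text{ on $\R^d$ for some }f\in\mathcal H\}
$$
is positive. The argument of the first paragraph shows that an extremal $f$ equals $b_*(x_d)_+^s$. Both $f$ and $k_*f$ are solutions, so $b_*=1=k_*b_*$.
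\end{proof}

The following lemma is proved in the Appendix.

\begin{lemma}\label{change}
Let $T:\R^d\to\R^d$ be the identity outside $B_{1/2}$, with $\|T-\mathrm{id}\|_{C^{1,1}}\le\eps\le c$. Let $x_0\in B_{1/2}$. Assume that $T$ is smooth near $x_0$ and that $DT(x_0)=\rho Q$, where $\rho>0$ and $Q$ is orthogonal. If $u$ is smooth near $T(x_0)$, then
$$
|L(u\circ T)(x_0)-\rho^\alpha Lu(T(x_0))|\le C\eps N(u).
$$
\end{lemma}

\begin{prop}\label{slide}
Let $u,v$ be nondegenerate solutions in $B_2$. Assume $u\le v$ in $B_1$, $N(u)\le N$ and $m(v-u)\ge\mu>0$. Then
$$
u(y)\le v(x)\qquad\text{whenever }x\in B_{1/4}\text{ and }|y-x|\le c\min\{\mu/N,1\}.
$$
The constant $c$ does not depend on the nondegeneracy constants.
\end{prop}
\begin{proof}
Let $\delta=c_1\min\{\mu/N,1\}$, where $c_1=c_1(d,\alpha)\in(0,1)$ is small. By Lemma \ref{linear},
\begin{equation}\label{start}
(1+2\delta\zeta)u\le v\quad\text{in }B_1 .
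\end{equation}
Put $\eta(x)=(1/4-|x|^2)_+^2$. Then $\eta\in C^{1,1}$, $\sqrt\eta$ is $1$-Lipschitz, and $|\nabla\eta|\le2\sqrt\eta\le1/2$. Consider the compact sets
$$
A_\eps=\big\{(x,y):\ x\in\overline{B_{1/2}},\ y\in\overline{\{u>0\}},\ |y-x|\le\eps\eta(x)\big\}.
$$
It is enough to prove, for $0\le\eps\le\delta$, that
\begin{equation}\label{strict}
(1+\delta)u(y)<v(x)\quad\text{for all }(x,y)\in A_\eps .
\end{equation}

\emph{Step 1: the first touching.} For $\eps=0$, by \eqref{start}, inequality \eqref{strict} can fail only at a point of $F(u)\cap F(v)$. Blowing up \eqref{start} at that point contradicts Lemma \ref{contact}. So \eqref{strict} holds for $\eps=0$.

Suppose that it fails for some $\eps\le\delta$. By compactness there is a smallest such $\eps$, and it is positive. By minimality and continuity,
\begin{equation}\label{weak}
(1+\delta)u(y)\le v(x)\quad\text{for }x\in\overline{B_{1/2}},\ |y-x|\le\eps\eta(x).
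\end{equation}
Equality holds at some $(x_0,y_0)\in A_\eps$. Again by minimality, $\ell:=\sqrt{\eta(x_0)}>0$ and $y_0=x_0+\eps\ell^2e$ for a unit vector $e$.

\emph{Step 2: a deformation which is conformal at $x_0$.} Let $\rho=|e+\eps\nabla\eta(x_0)|$. Let $Q$ be the rotation by the smallest angle which takes $(e+\eps\nabla\eta(x_0))/\rho$ to $e$. The matrix $S=\rho Q-I$ satisfies
$$
S^{\top}e=\eps\nabla\eta(x_0),\qquad |S|\le C\eps|\nabla\eta(x_0)|\le C\eps\ell .
$$
Put $P=(I-ee^\top)S/(\eps\ell^2)$. Then $|P|\le C/\ell$, and the range of $P$ is orthogonal to $e$. Define
$$
V(x)=e+\zeta\Big(\frac{x-x_0}\ell\Big)P(x-x_0),\qquad E=\frac V{|V|},\qquad T(x)=x+\eps\eta(x)E(x).
$$
Since $|V|\ge1$, we have $|DE|\le C/\ell$ and $|D^2E|\le C/\ell^2$. These derivatives vanish outside $B_\ell(x_0)$. In that ball, $\eta\le4\ell^2$ and $|\nabla\eta|\le4\ell$. Hence
$$
\|T-\mathrm{id}\|_{C^{1,1}}\le C\eps,
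$$
with $C$ independent of $\ell$. For small $c_1$, the map $T$ is therefore a diffeomorphism, equal to the identity outside $B_{1/2}$. Also $T(x_0)=y_0$ and $DE(x_0)=P$, so that
$$
DT(x_0)=I+\eps e\nabla\eta(x_0)^\top+\eps\ell^2P=I+S=\rho Q .
$$
Put $w=v-(1+\delta\zeta)\,u\circ T$. Since $|T(x)-x|=\eps\eta(x)$, \eqref{start} and \eqref{weak} show that $w\ge0$ in $B_1$. Moreover, $w(x_0)=0$.

\emph{Step 3: the case $u(y_0)=0$.} Then $y_0\in F(u)$ and $x_0\in F(v)$. Let $u_0$ and $v_0$ be blow-ups at these points along the same radii. From $w\ge0$ we obtain
$$
(1+\delta)\rho^sf\le v_0,\qquad\text{where }f(z)=\rho^{-s}u_0(\rho Qz).
$$
Both $f$ and $v_0$ belong to $\calG(c_0)$ for some $c_0$. But $(1+\delta)\rho^s\ge(1+\delta)(1-\delta/2)>1$, which contradicts Lemma \ref{contact}.

\emph{Step 4: the case $u(y_0)>0$.} Then $v(x_0)>0$, so $Lu(y_0)=Lv(x_0)=0$. Since $N(u\circ T)\le CN$, Lemma \ref{change} and \eqref{product} give $Lw(x_0)\le C\delta N$.

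On the other hand, $w=v-u$ outside $B_1$. The map $T$ preserves $B_1$ and has Jacobian $1+O(\eps)$. A change of variables therefore gives
$$
\Big|\int_{B_1}\big(u-(1+\delta\zeta)\,u\circ T\big)\,dx\Big|\le C\delta N .
$$
By \eqref{touch}, $Lw(x_0)\ge m(w)\ge\mu-C\delta N$. For small $c_1$ these two bounds are incompatible. This proves \eqref{strict}.
\end{proof}

\begin{rem}\label{cone}
Suppose that Proposition \ref{slide} applies to $v=u(\cdot+h\xi)$ with $\mu=\beta h$, for a sequence $h\to0^+$. Put $\sigma=c\beta/N$. Then $u(y)\le u(y+h(\xi+z))$ for $y\in B_{1/8}$, $|z|\le\sigma$ and small $h$ in the sequence. By iteration and continuity, $u$ is nondecreasing in $B_{1/8}$ along every vector of $B_\sigma(\xi)$.
\end{rem}

\section{The gradient estimate and entire graphs}

\begin{lemma}\label{liouville}
If $u\in\calG(c_0)$ is nondecreasing along all vectors of a nonempty open set, then $u=(x\cdot\nu)_+^s$ for a unit vector $\nu$.
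\end{lemma}
\begin{proof}
The vectors along which $u$ is nondecreasing form a closed convex cone $\Gamma\ne\R^d$ with nonempty interior. Choose $R_j\to\infty$ such that $u_j=u_{0,R_j}$ converges to some $u_\infty\in\calG(c_0)$.

Let $\xi\in\Gamma$, and suppose that $u_\infty(\cdot+\xi)\not\equiv u_\infty$. For $k\in\mathbb N$, a telescoping sum gives
$$
\|u_j(\cdot+\xi)-u_j\|\le C_\xi\,k\,\|u_j(\cdot+\xi/k)-u_j\| .
$$
For large $j$ the left-hand side is bounded away from $0$. So Remark \ref{cone} applies to $u_j$, with $h=1/k$ and with $\beta$ and $N$ independent of $j$. Scaling back and letting $j\to\infty$, we find that $\xi$ is an interior point of $\Gamma$.

Thus $u_\infty$ is invariant under translation by every vector of the cone $\partial\Gamma$. Since $u_\infty$ is not constant, $\partial\Gamma$ lies in a hyperplane. Hence $\Gamma$ is a half-space $\{\xi\cdot\nu\ge0\}$, and $u$ is a nondecreasing function of $x\cdot\nu$. The conclusion follows from (R3) and Definition \ref{def}.
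\end{proof}

\begin{cor}\label{regular}
Let $u$ be a nondegenerate solution and let $\theta\in F(u)$. Suppose that every blow-up of $u$ at $\theta$ is nondecreasing along a nonempty open set of vectors. Then $\{u>0\}$ is of class $C^{1,\gamma}$ near $\theta$, and \eqref{fbc} holds at $\theta$.
\end{cor}
\begin{proof}
By Lemma \ref{liouville}, every blow-up has the form $(x\cdot\nu)_+^s$. By \eqref{zero} and the convergence, some rescaling of $u$ satisfies the hypotheses of (R1) after a rotation. This gives the regularity. It follows that $\nu=\nu(\theta)$ for every blow-up. Hence $t^{-s}u(\theta+t\nu(\theta))=u_{\theta,t}(\nu(\theta))\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $r=8$ and $g(0)=0$. Then $0\in F(u)$, and $g$ is bounded on $\overline{B_4'}$. In Steps 1 and 2, $\theta$ is any point of $F(u)$ with $|\theta'|\le3$.

\emph{Step 1: an upper bound.} Move a unit ball with center on the line $\theta+\R e_d$ down from $+\infty$ until it first touches $\{u=0\}$. Its center $p$ then lies above $\theta$. By Lemma \ref{balls}(i) and \eqref{center}, $\int_{|z|>1}u(p+z)J(z)\,dz\le C$. By Lemma \ref{holder} at the touching point, $u\le C$ in $B_1(p)$. Monotonicity gives $\|u(\theta+\cdot)\|\le\|u(p+\cdot)\|\le C$. Together with Lemma \ref{holder}, this yields
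\begin{equation}\label{upper}
N(u(\theta+\cdot))\le C,\qquad\int_{|z|>t}u(\theta+z)J(z)\,dz\le Ct^{-s}\quad\text{for }0<t\le1.
\end{equation}

\emph{Step 2: nondegeneracy.} Let $0<3\rho<t\le1$. Move a ball of radius $\rho$ with center on the same line up from $-\infty$ until it first touches $\overline{\{u>0\}}$. Its center $p$ then lies below $\theta$, so $u(p+\cdot)\le u(\theta+\cdot)$. Lemma \ref{balls}(ii) and \eqref{upper} give
$$
c\le C\rho^{-s}\sup_{B_t(\theta)}u+C(\rho/t)^s .
$$
Taking $\rho/t$ to be a small constant, we get $\sup_{B_t(\theta)}u\ge ct^s$. With the H\"older bound, it follows that
\begin{equation}\label{mass}
\int_{B_1}u\ge c .
\end{equation}

\emph{Step 3: the gap.} Let $M_+=\sup_{B'_4}g$ and $M_-=-\inf_{B'_4}g$. Put $w_h=u(\cdot+he_d)-u\ge0$ for $h>0$. For $0<\rho\le1$ and $a<b$,
\begin{equation}\label{column}
\lim_{h\to0^+}\frac1h\int_{B'_\rho\times(a,b)}w_h=\int_{B_\rho'}\big(u(y',b)-u(y',a)\big)\,dy'.
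\end{equation}
First take $\rho=1$, $a=-M_--1$ and $b=1$. Then $u(y',a)=0$. By monotonicity and \eqref{mass}, the right-hand side of \eqref{column} is at least $\frac12\int_{B_1}u\ge c$.

Next take $a=0$ and $b=M_++2$. For $|y'|<1$, the unit ball about $(y',b)$ lies in $\{u>0\}$. So \eqref{center}, monotonicity and \eqref{mass} give
$$
u(y',b)\ge c\int_{|z|>1}u((y',0)+z)J(z)\,dz\ge c\int_{B_1(3e_d)}u\ge c .
$$
Also $u(y',0)\le C|y'|^s$. With a small constant $\rho$, the right-hand side of \eqref{column} is again at least $c$.

Using whichever of the two columns is shorter, we obtain for all small $h$
$$
m(w_h)\ge c\|w_h\|\ge ch\,(1+\min\{M_+,M_-\})^{-d-\alpha}.
$$

\emph{Step 4: conclusion.} By Steps 1--3 and Remark \ref{cone},
\begin{equation}\label{moncone}
\text{$u$ is nondecreasing in $B_{1/8}$ along $B_\sigma(e_d)$,}\qquad\sigma=c(1+\min\{M_+,M_-\})^{-d-\alpha}.
\end{equation}
Since $0\in F(u)$, this implies $|g(x')|\le|x'|/\sigma$ for small $x'$. After translation and scaling, the same argument applies at every point of the graph. So $g$ is continuous, $F(u)$ is its graph, and Corollary \ref{regular} applies at every point of $F(u)$. By \eqref{moncone}, no tangent plane is vertical. Hence $g\in C^{1,\gamma}_{loc}$ and $|\nabla g(0)|\le1/\sigma$, which gives \eqref{gradient}.
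\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
(i) We have to show that $u$ is nondecreasing in $x_d$. For $\alpha=1$ and continuous $g$, compare \cite{EFY}.

Balls of every radius can be moved up from $-\infty$ until they touch $F(u)$. By Lemma \ref{balls}(ii), $u$ is therefore unbounded. By the maximum principle, in each ball $u$ lies below the Poisson integral \eqref{poisson} of its exterior values. Averaging over the radii in $(R,2R)$ gives $\sup_{B_R}u\le C\|u(R\,\cdot)\|$. Hence $\|u(R\,\cdot)\|\to\infty$ as $R\to\infty$.

Fix $h>0$ and $\eps\in(0,1)$. Let $w=u(\cdot+he_d)-(1-\eps)u$. By Lemma \ref{holder}, $w\ge\eps u-A$, where $A=Ch^s$. Suppose that $w$ is negative somewhere. For large $R$, the function $W=w(R\,\cdot)+A(1-\zeta)$ then has a negative minimum over $\overline{B_1}$, at some $x_0\in B_{3/4}$. There $u(Rx_0)>0$. Since $\{u>0\}$ is an epigraph, also $u(Rx_0+he_d)>0$. Thus \eqref{touch} gives
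$$
c\eps\|u(R\,\cdot)\|-CA\le m(W)\le LW(x_0)=-AL\zeta(x_0)\le CA .
$$
This is false for large $R$. So $w\ge0$, and we let $\eps\to0$.

(ii) We may assume $g(0)=0$. Step 2 above, applied at all scales, shows that $u\in\calG(c)$. For the rescalings $u_{0,R}$ with $R\ge1$, the quantity $\min\{M_+,M_-\}$ is bounded independently of $R$. So \eqref{moncone} holds for all of them with one $\sigma>0$. Hence $u$ is nondecreasing on $\R^d$ along $B_\sigma(e_d)$, and Lemma \ref{liouville} applies.
\end{proof}

\section{The exterior Bernoulli problem for the fractional Laplacian}

The next lemma is used for both Bernoulli problems. Its proof is the harmonic replacement argument of \cite{AC}.

\begin{lemma}\label{fixed}
Let $G$ be open with compact Lipschitz boundary. Let $f:\R^d\to[0,1]$ with $[f]<\infty$ be a local minimizer in $G$, equal to $1$ outside $G$. Then $f\in C(\R^d)$.
\end{lemma}
\begin{proof}
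By (R2), only continuity at $\partial G$ needs a proof. Here constants may depend on $G$. Let $x\in G$ be close to $\partial G$, and put $r=\dist(x,\partial G)/2$ and $B=B_r(x)$. Let $h$ be the $\alpha$-harmonic replacement of $f$ in $B$. We have $f=1$ on a subset of $B_{3r}(x)\setminus B$ of measure at least $cr^d$. So \eqref{poisson} gives $h(y)\ge cr^{-s}\dist(y,\partial B)^s$ in $B$. With $Z=B\cap\{f=0\}$, minimality yields
$$
\kappa\lambda^2|Z|\ge[f]^2-[h]^2=[f-h]^2\ge2\int_Zh(y)^2\int_{B^c}J(y-z)\,dz\,dy\ge cr^{-\alpha}|Z| .
$$
For small $r$ this forces $|Z|=0$, and then $f=h$. Thus $f$ is $\alpha$-harmonic in $G$ near $\partial G$. Continuity now follows from boundary regularity for the Dirichlet problem in Lipschitz sets, see \cite{KKP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exterior}]
Truncation shows that one may minimize over functions with values in $[0,1]$, and that all minimizers have this property. A minimizing sequence of such functions is bounded in $H^s(\R^d)$. So a minimizer $u$ exists, by local compactness and Fatou's lemma.

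By Lemma \ref{fixed} and (R2), $u$ is continuous and is a nondegenerate solution in $\R^d\setminus\overline K$. By \eqref{poisson}, $u<1$ outside $\overline K$. By (R2) and Lemma \ref{holder}, $\int_{B_1(\theta)}u^2\ge c\lambda^2$ for every $\theta\in F(u)$ far from $K$. Hence $F(u)$ is bounded. Since $\{u>0\}$ has finite measure, it is bounded too.

We next compare with dilations, as in \cite{AM,JKS}. Let $\tilde u$ be any minimizer, let $t>1$, and put $u_t=u(\cdot/t)$. Then $u_t$ minimizes $e_{\lambda_t}$, where $\lambda_t=t^{-s}\lambda$, subject to the value $1$ on $tK\supset K$. A direct computation gives
\begin{align*}
&e_\lambda(\tilde u)+e_{\lambda_t}(u_t)-e_\lambda(\min\{\tilde u,u_t\})-e_{\lambda_t}(\max\{\tilde u,u_t\})\\
&\quad=4\iint(\tilde u-u_t)_+(x)\,(\tilde u-u_t)_-(y)J(x-y)\,dx\,dy+\kappa(\lambda^2-\lambda_t^2)\,|\{\tilde u>0,\ u_t=0\}| .
\end{align*}
The left-hand side is nonpositive by minimality. So either $\tilde u\le u_t$ or $\tilde u\ge u_t$ on $\R^d$. The second case is impossible, because $\tilde u<1=u_t$ on $tK\setminus\overline K$. Letting $t\to1$ and exchanging the roles of $u$ and $\tilde u$, we get uniqueness. Taking $\tilde u=u$, we see that $\{u>0\}$ is starshaped.

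Now let $\theta\in F(u)$. For $t$ close to $1$, the function $v=t^su_t$ is a nondegenerate solution with the same constant $\lambda$ in a fixed neighborhood of $\theta$. It satisfies $v-u\ge(t^s-1)u$ on $\R^d$. Apply Proposition \ref{slide}, rescaled to a small fixed ball about $\theta$. It gives $\sigma>0$ and a neighborhood of $\theta$, both independent of $t$, in which
$$
u(y)\le t^su(x/t)\qquad\text{for }|y-x|\le\sigma(t-1).
$$
Given $h>0$, take $t=1+hr$ and rescale about $\theta$ by $r\to0$. We find that every blow-up $u_0$ at $\theta$ satisfies $u_0(x+z)\le u_0(x-h\theta)$ for $|z|\le\sigma h$. So $u_0$ is nondecreasing along $B_\sigma(-\theta)$. Corollary \ref{regular} completes the proof.
\end{proof}

\section{The interior Bernoulli problem for the fractional Laplacian}

\begin{proof}[Proof of Theorem \ref{interior}]
Let $u$ be a nonzero minimizer. Truncation gives $0\le u\le1$, and comparison with $0$ gives $|\{u=1\}|>0$.

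Steiner symmetrization in a coordinate direction preserves the constraint and the measure of $\{u=1\}$. By the Riesz rearrangement inequality on lines, it does not increase $[u]$. Since it preserves order, it also preserves symmetry and monotonicity in the other variables. After $d$ symmetrizations we may therefore assume that $f=1-u$ is even in each $x_i$ and nondecreasing in each $|x_i|$.

By Lemma \ref{fixed} and (R2), $f$ is continuous on $\R^d$ and is a nondegenerate solution in $D$. The set $\{f=0\}$ is a compact unconditional subset of $D$ of positive measure. So it contains a neighborhood of $0$.

Let $\theta\in F(f)$. Then $\theta\neq0$, and we may assume $\theta_1>0$. Fix $r\le\theta_1/4$ with $B_{4r}(\theta)\Subset D$. For small $h>0$ put
$$
w_h=f(\cdot+he_1)-f,\qquad H=\{x_1>-h/2\},
$$
and let $y\mapsto\bar y$ be the reflection in $\partial H$. Then $w_h\ge0$ in $H$, $w_h(\bar y)=-w_h(y)$, and $w_h\not\equiv0$.

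If $w_h$ vanished at some $x\in B_r(\theta)\cap\{f>0\}$, we would have
$$
0=Lw_h(x)=\int_Hw_h(y)\big(J(x-y)-J(x-\bar y)\big)\,dy>0 .
$$
So $f$ is strictly increasing in $x_1$ on every cube in $B_r(\theta)\cap\{f>0\}$ with sides parallel to the axes. Integrating over one such cube, as in \eqref{column}, we get
\begin{equation}\label{gapint}
\liminf_{h\to0^+}\frac1h\int_{B_r(\theta)}w_h>0 .
\end{equation}

Now rescale $B_r(\theta)$ to $B_1$, keeping the notation. For $x\in B_{3/4}$ we have $|x-\bar y|\ge|x-y|$ when $y\in H$, and $|x-\bar y|\ge4$ when $y\in B_1$. Hence
$$
\int_{B_1^c}w_h(y)J(y-x)\,dy\ge-\int_{B_1}w_h(y)J(\bar y-x)\,dy\ge-4^{-d-\alpha}\int_{B_1}w_h .
$$
This gives $m(w_h)\ge c\int_{B_1}w_h$. By \eqref{gapint} and Remark \ref{cone}, $f$ is nondecreasing near $\theta$ along all vectors close to $e_1$. Corollary \ref{regular} completes the proof.
\end{proof}

\section{Appendix}

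\begin{proof}[Proof of Lemma \ref{change}]
Let $y_0=T(x_0)$. The substitution $y=T(x)$ gives
$$
L(u\circ T)(x_0)=\lim_{r\to0}\int_{\R^d\setminus T(B_r(x_0))}(u(y)-u(y_0))\,\tilde J(y)\,dy,
$$
where $\tilde J(y)=J(T^{-1}(y)-x_0)\det DT^{-1}(y)$.

The symmetric difference of $T(B_r(x_0))$ and $B_{\rho r}(y_0)$ has measure $O(r^{d+1})$. On it the integrand is $O(r^{1-d-\alpha})$, because $u$ is smooth near $y_0$. Since $\alpha<2$, we may replace $T(B_r(x_0))$ by $B_{\rho r}(y_0)$ in the limit.

Put $z=y-y_0$ and $\omega(z)=\min\{|z|,1\}$. As $\|T^{-1}-\mathrm{id}\|_{C^{1,1}}\le C\eps$, we have
$$
|T^{-1}(y)-x_0-\rho^{-1}Q^\top z|\le C\eps\,\omega(z)|z|,\qquad|\det DT^{-1}(y)-\rho^{-d}|\le C\eps\,\omega(z).
$$
Therefore $|\tilde J(y)-\rho^\alpha J(z)|\le C\eps\,\omega(z)J(z)$. It follows that
$$
|L(u\circ T)(x_0)-\rho^\alpha Lu(y_0)|\le C\eps\int_{\R^d}|u(y_0+z)-u(y_0)|\,\omega(z)J(z)\,dz\le C\eps N(u).
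$$
In the last step we used the H\"older bound and $1+s>\alpha$ for $|z|\le1$, and the bounds on $\|u\|$ and $|u(y_0)|$ for $|z|>1$.
\end{proof}

\end{document}
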